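\documentclass[12pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{times}
\usepackage{bm}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\e}{{\rm e}}
\newcommand{\Gb}{\bar G_q}
\newcommand{\T}{^{\top}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bD}{\bm{D}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bM}{\bm{M}}
\newcommand{\br}{\bm{r}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\bbe}{\bm{\beta}}
\newcommand{\bDe}{\bm{\Delta}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
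\newtheorem{example}{Example}

\title{The likelihood ratio test with proportionally many nuisance parameters: an asymptotic expansion and a Bartlett-type correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In logistic regression with a number of covariates proportional to the sample size $n$, the likelihood ratio statistic converges to a multiple of a chi-square variable, and the classical Bartlett correction fails. We derive the next term of its null distribution. The expansion holds for smooth convex losses when the tested covariates are normal given the others, and its coefficients are explicit functions of the restricted fit. It yields a Bartlett-type corrected statistic whose distribution is chi-square with error $O(n^{-2})$, as in the classical theory with a fixed number of parameters. The relative error is $O(n^{-2}\log^4 n)$ for $p$-values as small as any fixed power of $1/n$. For logistic regression with Gaussian covariates, the result holds at every dimension ratio below the threshold for existence of the maximum likelihood estimator. It also covers sub-Gaussian nuisance covariates and misspecified models.\\

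\noindent{\it Key-words:} Asymptotic expansion; Bartlett-type correction; High-dimensional regression; Likelihood ratio statistic; Logistic regression.
\end{abstract}

\section{Introduction}

The likelihood ratio test is a standard tool for deciding whether some covariates belong in a regression model. With a fixed number of parameters, its null distribution is asymptotically chi-square \citep{Wilks1938}. Dividing the statistic by a suitable factor \citep{Bartlett1937,Lawley1956} reduces the error of this approximation from $O(n^{-1})$ to $O(n^{-2})$ in regular continuous models \citep{BNH1988,BickelGhosh1990}. The factor for generalised linear models was obtained by \cite{Cordeiro1983}.

Consider responses $y_1,\ldots,y_n$, nuisance covariates $\bx_i\in\mathbb{R}^p$ and covariates of interest $\bz_i\in\mathbb{R}^q$. Let $\bX$ and $\bZ$ be the matrices with rows $\bx_i\T$ and $\bz_i\T$. Let $\rho_i(\eta)=\rho(y_i,\eta)$ be a convex loss, typically minus the log-likelihood of the $i$th response at linear predictor $\eta$. The likelihood ratio statistic for dropping $\bZ$ is
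\begin{equation}\label{W}
W=2\Bigl\{\min_{\bbe}\sum_{i=1}^n\rho_i(\bx_i\T\bbe)-\inf_{\bbe,\bm\psi}\sum_{i=1}^n\rho_i(\bx_i\T\bbe+\bz_i\T\bm\psi)\Bigr\}.
\end{equation}
We keep $q$ fixed and allow $p$ to be proportional to $n$. The null hypothesis is
\[
\mathcal{H}_0:\ \text{given $(\bm y,\bX)$, the rows of $\bZ-\bX\bm\Gamma$ are independent $N_q(\bm0,\bm\Omega)$}
\]
for some $\bm\Gamma$ and some nonsingular $\bm\Omega$, both unknown. It holds for a random sample in which $y_i$ is independent of $\bz_i$ given $\bx_i$, and $\bz_i$ follows a normal linear regression on $\bx_i$. In particular, it holds when $\bm\psi=\bm0$ in a generalised linear model with jointly Gaussian covariates, provided that they are centred or an intercept is fitted.

The classical theory breaks down in this regime. For logistic regression with Gaussian covariates, no signal and $p/n\to\kappa<1/2$, \cite{SCC2019} proved that $W$ converges in distribution to $\alpha_*\chi^2_q$, where $\alpha_*>1$ is found from a system of nonlinear equations. \cite{SurCandes2019} extended this to a nonzero signal, on whose unknown strength $\alpha_*$ then depends, and \cite{ZSC2022} studied correlated covariates. \citet[Section 1.4]{SCC2019} asked whether the Bartlett correction repairs the test, and their simulations show that it does not. Both 2019 papers stress that multiple testing requires accurate small $p$-values, and they examine this point by simulation. Their theorems give a limit without a rate.

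Higher-order theory with a growing number of parameters has mostly concerned slower growth; see \cite{TangReid2020} and \cite{He2021}. Recently, \cite{Naumov2026} bounded the coverage error of likelihood ratio regions for the whole logistic parameter when $p$ is small relative to $n$. \cite{Chardon2026} found the order of the quantiles of the corresponding statistic in finite samples. In the proportional regime, \cite{Bellec2022} obtained first-order normal approximations for estimated coefficients, with adjustments computed from the data. To our knowledge, it has remained open whether a correction of \eqref{W} can recover the classical accuracy when $p$ is proportional to $n$, and whether the resulting small $p$-values are valid. We answer both questions affirmatively under $\mathcal{H}_0$.

Our route is to condition on $(\bm y,\bX)$, as in the conditional randomisation test of \cite{CFJL2018}. That test can be calibrated by refitting the model to simulated copies of $\bZ$, but the number of refits must exceed the reciprocal of the level. \cite{Liu2022} and \cite{Niu2024} avoid simulation by using statistics that need no refitting. We expand the conditional distribution of $W$ itself. The nuisance parameters then enter only through a few bounded matrices, and no expansion in powers of $p/n$ is made. The correction obtained is of the polynomial type introduced by \cite{CordeiroFerrari1991}.

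Section \ref{main} states the expansion and the corrected statistic. Section \ref{explicit} evaluates the coefficients in two simple models, and Section \ref{logistic} treats logistic regression. Section \ref{discussion} discusses the scope of the results. The longer proofs are given in two appendices.

\section{The main result}\label{main}

We write $|\cdot|$ for the Euclidean norm, $|\cdot|_m$ for the $\ell_m$ norm and $\|\cdot\|$ for the operator norm. Products and powers of vectors are taken entrywise. The density and the upper tail probability of the $\chi^2_q$ distribution are $g_q$ and $\Gb$.

Let $\widetilde\bbe$ attain the first minimum in \eqref{W}, and let $\widetilde{\bm\eta}=\bX\widetilde\bbe$. Define the vectors $\br$, $\bm d$, $\bt$ and $\bm f$ by
\[
r_i=-\rho_i'(\widetilde\eta_i),\qquad d_i=\rho_i''(\widetilde\eta_i),\qquad t_i=\rho_i^{(3)}(\widetilde\eta_i),\qquad f_i=\rho_i^{(4)}(\widetilde\eta_i).
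\]
Put $R=|\br|^2$ and $\bD=\diag(\bm d)$, and introduce the $n\times n$ matrices
\begin{gather*}
\bH=\bX(\bX\T\bD\bX)^{-1}\bX\T,\qquad \bP=\bI-\bH\bD,\qquad \bV=\bD\bP,\\
\bm\Sigma=\bP(\bI-\br\br\T/R)\bP\T.
\end{gather*}
Let $\bm s$ be the diagonal of $\bm\Sigma$. The rescaled statistic is
\[
S=W/\alpha,\qquad \alpha=R/\tr\bV.
\]
The quantities $R$ and $\tr\bV$ are among those used by \cite{Bellec2022}. The next term of the distribution involves
\begin{gather*}
\gamma=\frac{\br\T\bV\br}{R\tr\bV},\qquad \lambda=\frac{\tr(\bV^2)}{(\tr\bV)^2},\qquad m_3=\sum_i t_is_i(\bP\br)_i,\\
m_4=3\sum_i f_is_i^2-3(\bt\bm s)\T\bH(\bt\bm s)-6\sum_{i,j}t_it_jH_{ij}\Sigma_{ij}^2,
\end{gather*}
through the two coefficients
\begin{equation}\label{coef}
c=\gamma+\frac{q\lambda}{2},\qquad
b=\frac{\lambda}{2}-\gamma-\frac{m_3}{(\tr\bV)^2}-\frac{Rm_4}{12(\tr\bV)^3}.
\end{equation}
All these quantities are computed from the restricted fit.

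We use the following conditions, in which $K\geq1$ is a constant.
\begin{description}
\item[(A1)] Each $\rho_i$ is convex and six times continuously differentiable on $\mathbb{R}$, with $|\rho_i^{(j)}|\leq K$ for $2\leq j\leq6$.
\item[(A2)] The minimiser $\widetilde\bbe$ exists, $\bX\T\bD\bX$ is nonsingular, $\|\bH\|\leq K$, $n/K\leq R\leq Kn$ and $\tr\bV\geq n/K$.
\end{description}
They imply that $b$ and $c$ are $O(n^{-1})$. The remainder will also depend on
\[
A=1+n^{-1}\bigl\{|\bP\br|_6^6+|\bH(\bt\bm s)|_3^3\bigr\},
\]
which is bounded unless one of these two vectors has unusually large entries. Condition (A2) and the size of $A$ can be checked from the data. No model for $(\bm y,\bX)$ is assumed.

\begin{theorem}\label{thm1}
There is an absolute constant $k$ with the following property. Assume $\mathcal{H}_0$, (A1), (A2) and $A\leq n^{1/k}$. For every $L\geq1$ and all $0<x\leq L\log n$,
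\begin{equation}\label{expansion}
\Pr(S>x\mid\bm y,\bX)=\Gb(x)+xg_q(x)(c+bx)+O\Bigl\{\frac{A^k(1+x)^4}{n^2}\Bigr\}\Gb(x),
\end{equation}
where the implied constant depends only on $K$, $q$ and $L$.
\end{theorem}
\begin{proof}
See Appendix 1.
\end{proof}

A further constant multiplier would remove the term in $c$, but not the term in $b$. Following \cite{CordeiroFerrari1991}, both are removed by passing to $S\{1-(c+bS)\}$. We use a monotone version of this statistic, in the spirit of \cite{Kakizawa1996}:
\begin{equation}\label{Sstar}
S^*=(1-c)\,\frac{1-\e^{-2bS}}{2b},
\end{equation}
with $S^*=(1-c)S$ if $b=0$.

\begin{corollary}\label{cor1}
Under the conditions of Theorem \ref{thm1},
\[
\frac{\Pr(S^*>x\mid\bm y,\bX)}{\Gb(x)}=1+O\Bigl\{\frac{A^k(1+x)^4}{n^2}\Bigr\},\qquad 0<x\leq L\log n,
\]
and $\sup_{x>0}|\Pr(S^*>x\mid\bm y,\bX)-\Gb(x)|=O(A^kn^{-2})$.
\end{corollary}
\begin{proof}
We may take $n$ large. Then $S^*>x$ if and only if $S>x'$, where
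\[
x'=-\frac{1}{2b}\log\Bigl(1-\frac{2bx}{1-c}\Bigr)=x\bigl[1+c+bx+O\{(1+x)^2n^{-2}\}\bigr].
\]
Apply \eqref{expansion} at $x'$, with $2L$ in place of $L$, and expand about $x$ using \eqref{deriv} in Appendix 1. The terms of order $n^{-1}$ cancel, which proves the first claim. The second follows for $x\leq5\log n$ because $(1+x)^4\Gb(x)$ is bounded. For larger $x$, both tails are at most their values at $5\log n$, which are $O(A^kn^{-2})$.
\end{proof}

\section{Two models with explicit coefficients}\label{explicit}

The first example allows a comparison with an exact distribution. The second has a single nuisance parameter and shows how \eqref{Sstar} reduces to an ordinary Bartlett correction.

\begin{example}[Least squares]
Let $\rho_i(\eta)=(y_i-\eta)^2/2$ and $m=n-p$. Here $\bV$ is an orthogonal projection of rank $m$ and $\bt=\bm f=\bm0$. Hence $\alpha=R/m$, $\gamma=\lambda=1/m$ and
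\[
c=\frac{q+2}{2m},\qquad b=-\frac{1}{2m}.
\]
The first two moments of the approximating distribution in \eqref{expansion} are $q$ and $q(q+2)(1-2/m)$. In this model $S/m$ has a beta distribution with parameters $q/2$ and $(m-q)/2$. The exact moments of $S$ are therefore $q$ and $q(q+2)m/(m+2)$, in agreement up to $O(m^{-2})$.
\end{example}

\begin{example}[Logistic regression with an intercept as the only nuisance parameter]
Suppose that the sample proportion $\bar\pi$ of successes stays away from $0$ and $1$, and put $d=\bar\pi(1-\bar\pi)$. Then $d_i=d$, $t_i=d(1-2\bar\pi)$, $f_i=d(1-6d)$ and $R=nd$. It follows that $\alpha=n/(n-1)$, $\gamma=\lambda=1/(n-1)$, $m_3=O(1)$ and $m_4=-6nd^2+O(1)$. Thus $b=O(n^{-2})$ and $c=(q+2)/(2n)+O(n^{-2})$. To this order, the correction amounts to dividing $W$ by $1+(q+4)/(2n)$.
\end{example}

\section{Logistic regression}\label{logistic}

We now let $(y_i,\bx_i)$ be independent and identically distributed, with $y_i\in\{-1,1\}$ and $\rho_i(\eta)=\log(1+\e^{-y_i\eta})$. The logistic model need not be correct. We assume that $p\leq\kappa n$ for a fixed $\kappa<1$, and we set $S=S^*=0$ if they are undefined.

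The statistics depend on $\bX$ only through its column space. It is therefore enough that the following conditions hold after a nonsingular linear transformation of $\bx_i$. We write $u_+=\max(u,0)$ and $u_-=\max(-u,0)$.
\begin{description}
\item[(B1)] $E\exp\{(\bx_1\T\bth)^2/K^2\}\leq2$ for every unit vector $\bth$.
\item[(B2)] With probability at least $1-K\e^{-n/K}$, we have $\sum_i(y_i\bx_i\T\bth)_-\geq n|\bth|/K$ for all $\bth$.
\end{description}
Condition (B2) is a quantitative form of the requirement that no hyperplane separates the two classes.

\begin{theorem}\label{thm2}
Assume $\mathcal{H}_0$, (B1) and (B2). For every $L\geq1$,
\[
\frac{\Pr(S^*>x)}{\Gb(x)}=1+O\Bigl\{\frac{(1+x)^4}{n^2}\Bigr\},\qquad 0<x\leq L\log n,
\]
and $\sup_{x>0}|\Pr(S^*>x)-\Gb(x)|=O(n^{-2})$. The implied constants depend only on $K$, $\kappa$, $q$ and $L$. For the uncorrected statistic, $\sup_{x>0}|\Pr(S>x)-\Gb(x)|$ is of exact order $n^{-1}$.
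\end{theorem}
\begin{proof}
See Appendix 2.
\end{proof}

For Gaussian covariates, the conditions hold up to the boundary of existence of the maximum likelihood estimator. Suppose that the logistic model is correct and that its linear predictor has fixed mean $\beta_0$ and fixed variance $\gamma_0^2$. Let $\xi$ and $\zeta$ be independent standard normal variables, and let $y\in\{-1,1\}$ have log-odds $\beta_0+\gamma_0\xi$ given $(\xi,\zeta)$. Put $\bm\chi=(1,\xi)\T$ if an intercept is fitted. Otherwise, assume that the covariates are centred and $\beta_0=0$, and put $\bm\chi=\xi$. Define
\[
h_{\rm MLE}=\min_{\bth}E(\zeta-y\bm\chi\T\bth)_+^2\leq\tfrac12 .
\]
\cite{CandesSur2020} proved that the estimator exists with probability tending to one if $\lim p/n<h_{\rm MLE}$, and with probability tending to zero if $\lim p/n>h_{\rm MLE}$.

\begin{proposition}\label{prop}
Conditions (B1) and (B2) hold, for some $K$ not depending on $n$, in each of the following cases.
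\begin{enumerate}
\item[(i)] The covariates are Gaussian with any nonsingular covariance matrix, the model is the one just described, $p\geq3$ and $\kappa<h_{\rm MLE}$.
\item[(ii)] For some $K_0$, (B1) holds with $K_0$ and $E(y_1\bx_1\T\bth)_-\geq1/K_0$ for all unit vectors $\bth$, and $\kappa$ is small enough in terms of $K_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix 2.
\end{proof}

Case (ii) allows discrete and dependent nuisance covariates. In case (i), our factor $\alpha$ converges in probability to the constant $\alpha_*$ whenever $W$ converges in distribution to $\alpha_*\chi^2_q$. Indeed, the proof of Theorem \ref{thm2} shows that $\alpha$ is bounded in probability, and that $S$ is asymptotically $\chi^2_q$ and independent of $\alpha$. Any weak limit $\alpha'$ of $\alpha$ along a subsequence thus makes $\alpha'\chi^2_q$ and $\alpha_*\chi^2_q$ equal in distribution. Comparing the first two moments gives $\alpha'=\alpha_*$.

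The bound on the relative error justifies multiple testing.

\begin{corollary}
In case (i), test each slope separately by referring its statistic $S^*$ to the $\chi^2_1$ distribution. The Bonferroni procedure at a fixed level $\alpha_0$ has family-wise error rate at most $\alpha_0\{1+O(n^{-2}\log^4n)\}$.
\end{corollary}
\begin{proof}
If a slope is zero, then $\mathcal{H}_0$ holds for the corresponding covariate, and the reduced model has the same $\beta_0$ and $\gamma_0$. The critical value is $O(\log n)$. Apply Theorem \ref{thm2} and sum over the null slopes.
\end{proof}

\section{Discussion}\label{discussion}

The classical Bartlett correction treats the nuisance parameters as a small perturbation, which they are not when $p$ is proportional to $n$. The factor $R/\tr\bV$ absorbs their leading effect. What is left is of order $n^{-1}$, and it is removed by the two coefficients in \eqref{coef}. The corrected test needs no estimate of the signal strength or of the covariance matrix of the covariates, and no simulation. Binary responses cause no difficulty, because the tested covariates supply the continuity that the expansion needs.

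The results have limitations. Conditional normality of the tested covariates is used in an essential way, as is the fact that $q$ is fixed. Condition (A1) excludes losses with unbounded derivatives, such as the Poisson loss. Finally, our rates concern the factor computed from the data. We do not obtain a rate for the statistic rescaled by the deterministic constant $\alpha_*$.

{\small
\appendix

\section*{Appendix 1}
\subsection*{Proof of Theorem \ref{thm1}}

All probabilities are conditional on $(\bm y,\bX)$. Constants $C$ depend only on $K$, $q$ and $L$, and may change from line to line. We may assume that $n$ is large.

Let $\mathcal{X}$ be the column space of $\bX$. We have
\begin{equation}\label{ident}
\bX\T\br=\bm0,\quad \bH\bD\bH=\bH,\quad \bX\T\bD\bH=\bX\T,\quad \bV\bX=\bm0,\quad \bV=\bP\T\bD\bP.
\end{equation}
By (A1) and (A2), the matrices $\bP$, $\bV$ and $\bm\Sigma$ have norm at most $C$, and $\bm\xi\T\bD\bm\xi\geq|\bm\xi|^2/K$ for $\bm\xi\in\mathcal{X}$. Hence $|m_3|+|m_4|\leq Cn$, and $\gamma$, $\lambda$, $b$ and $c$ are $O(n^{-1})$.

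For $\bz\in\mathbb{R}^n$, define the nonnegative convex functions
\[
J(\bz)=\sum_i\{\rho_i(\widetilde\eta_i+z_i)-\rho_i(\widetilde\eta_i)+r_iz_i\},\qquad B(\bz)=\inf_{\bm\xi\in\mathcal{X}}J(\bz+\bm\xi).
\]
Since $\bX\T\br=\bm0$,
\begin{equation}\label{WB}
W=2\sup_{\bm\psi}\{\br\T\bZ\bm\psi-B(\bZ\bm\psi)\}.
\end{equation}
Put $\bu=\bP\bz$, $\bv=-\bH(\bt\bu^2)/2$ and $N(\bz)=|\bu|_6^6+|\bv|_3^3$. Define
\begin{gather*}
B_2(\bz)=\tfrac12\bz\T\bV\bz,\qquad B_3(\bz)=\tfrac16\sum_it_iu_i^3,\\
B_4(\bz)=\tfrac1{24}\sum_if_iu_i^4-\tfrac18(\bt\bu^2)\T\bH(\bt\bu^2),\\
B_5(\bz)=\sum_i\bigl\{\tfrac1{120}\rho_i^{(5)}(\widetilde\eta_i)u_i^5+\tfrac16f_iu_i^3v_i+\tfrac12t_iu_iv_i^2\bigr\}.
\end{gather*}
Each $B_j$ is homogeneous of degree $j$ in $\bz$, and $N$ is homogeneous of degree $6$.

\begin{lemma}\label{lem}
There is $\delta>0$, depending only on $K$, such that $N(\bz)\leq\delta$ implies
\[
\Bigl|B(\bz)-\sum_{j=2}^5B_j(\bz)\Bigr|\leq CN(\bz).
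\]
\end{lemma}
\begin{proof}
Write $N=N(\bz)$. The point $\bu+\bv$ lies in $\bz+\mathcal{X}$, and the entries of $\bu$ and $\bv$ are at most $\delta^{1/6}\leq1$ in absolute value. Expand $J(\bu+\bv)$ to fifth order, giving the monomial $u_i^jv_i^l$ the weight $j+2l$. By Young's inequality, the Taylor remainder and the monomials of weight at least $6$ contribute $O(N)$. By \eqref{ident},
\[
\bu\T\bD\bv=0,\qquad \bv\T\bD\bv=-\tfrac12\sum_it_iu_i^2v_i=\tfrac14(\bt\bu^2)\T\bH(\bt\bu^2).
\]
Thus the terms of weight $j$ add up to $B_j(\bz)$ for $2\leq j\leq5$.

Similarly, $\nabla J(\bu+\bv)=\bD\bu+\bD\bv+\bt\bu^2/2+\bm e$, where $|e_i|\leq C(|u_i|^3+|v_i|^{3/2})$. The sum of the first three terms is orthogonal to $\mathcal{X}$, by \eqref{ident}, and $|\bm e|\leq CN^{1/2}$. Let $\delta$ be small, and let $\bm\xi\in\mathcal{X}$ satisfy $|\bm\xi|\leq1/(4K^2)$. The diagonal Hessian of $J$ at $\bu+\bv+\bm\xi$ is then within $1/(2K)$ of $\bD$, so that
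\[
J(\bu+\bv+\bm\xi)\geq J(\bu+\bv)-CN^{1/2}|\bm\xi|+|\bm\xi|^2/(4K).
\]
For small $\delta$, the right side exceeds $J(\bu+\bv)$ on the boundary of this ball. By convexity, the infimum over $\mathcal{X}$ is attained in the ball. Therefore $0\leq J(\bu+\bv)-B(\bz)\leq CN$.
\end{proof}

\noindent\textbf{Step 1: reduction.}
The statistic $W$ is unchanged if we replace $\bZ$ by $(\bZ-\bX\bm\Gamma)\bm\Omega^{-1/2}$. We may thus take $\bZ$ to have independent standard normal entries. Let $\bm h=(n/R)^{1/2}\br$, $\bw=\bP\bm h$ and $\sigma=(R/n)^{1/2}$, and note that $|\bw|_6^6\leq CAn$.

The vector $n^{-1/2}\bZ\T\bm h$ is standard normal and independent of $\bZ_0=(\bI-\bm h\bm h\T/n)\bZ$. Rotate $\bm\psi$ so that this vector becomes $\tau\bm\iota$, where $\bm\iota=(1,0,\ldots,0)\T$ and $\tau>0$. The rotation does not change the law of $\bZ_0$, and $\tau^2\sim\chi^2_q$ is independent of $\bZ_0$. With $\epsilon=\tau n^{-1/2}$ and $\bm\psi=\epsilon\bth$, equation \eqref{WB} becomes
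\begin{equation}\label{Psi}
W=2\tau^2\sup_{\bth}\Psi(\bth),\qquad \Psi(\bth)=\sigma\theta_1-\frac{B\{\epsilon\bz(\bth)\}}{n\epsilon^2},
\end{equation}
where $\bz(\bth)=\bZ_0\bth+\epsilon\theta_1\bm h$. The function $\Psi$ is concave.

We write $Y=O_*(y)$ if $|Y|\leq yA^{k_0}\Xi$. Here $k_0$ is an absolute constant, and $\Xi\geq1$ is an even function of $\bZ_0$ whose $m$th moment is bounded in terms of $K$, $q$, $L$ and $m$, for every $m$. Only finitely many such bounds occur, so a single pair $(k_0,\Xi)$ serves for all of them. Take $k=200k_0$ and $\mathcal{G}=\{\Xi\leq n^{1/200}\}$. On $\mathcal{G}$, an $O_*(y)$ term is at most $n^{1/100}y$.

By Markov's inequality, $\Pr(\mathcal{G}^c)$ is smaller than any fixed power of $1/n$. Choose $L'\geq2L$ with $\Pr(\tau^2>L'\log n)\leq Cn^{-L-2}$. Since $\Gb(L\log n)\geq n^{-L}/C$, both exceptional events are absorbed by the remainder in \eqref{expansion}. We therefore expand $W$ on $\mathcal{G}\cap\{\tau^2\leq L'\log n\}$.

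We shall use two standard facts about a polynomial $Y$ in independent standard normal variables. The first is the Poincar\'e inequality ${\rm var}(Y)\leq E|\nabla Y|^2$. The second is that $(E|Y|^m)^{1/m}$ is at most $(EY^2)^{1/2}$ times a constant depending only on $m$ and the degree \citep[Chapter 5]{Janson1997}. The bounds below are uniform for $\bth$ in any fixed ball. This follows from bounds at fixed points, because a polynomial of bounded degree in $\bth$ is determined linearly by its values at finitely many points. The same remark gives the corresponding bounds for derivatives in $\bth$.

\medskip
\noindent\textbf{Step 2: expansion of $\Psi$.}
Let $\bu_0=\bP\bZ_0\bth$ and $\bv_0=-\bH(\bt\bu_0^2)/2$. Since $\bu_0\sim N_n(\bm0,|\bth|^2\bm\Sigma)$, we have $|\bu_0|_6^6=O_*(n)$. Moreover,
\[
E\bv_0=-\tfrac12|\bth|^2\bH(\bt\bm s),\qquad {\rm var}(v_{0i})\leq\tfrac12|\bth|^4\|\bm\Sigma\|^2\sum_jH_{ij}^2t_j^2\leq C.
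\]
The definition of $A$ now gives $|\bv_0|_3^3=O_*(n)$.

The vectors attached to $\bz(\bth)$ are $\bu=\bu_0+\epsilon\theta_1\bw$ and $\bv=\bv_0+\bv_1$, where
\[
|\bv_1|\leq C\epsilon\bigl(|\bu_0|_4|\bw|_4+|\bw|_4^2\bigr)=O_*(\epsilon n^{1/2}).
\]
Hence $N\{\bz(\bth)\}=O_*(n)$. Lemma \ref{lem} applies to $\epsilon\bz(\bth)$, with remainder $O_*(\epsilon^6n)$.

For $j\leq4$, write $B_j\{\bz(\bth)\}=\sum_{m=0}^j\epsilon^mB_{jm}(\bth)$, and put $B_{50}(\bth)=B_5(\bZ_0\bth)$. Each $B_{jm}$ is a polynomial in $\bth$ and is homogeneous of degree $j-m$ in $\bZ_0$. H\"older's inequality and $\|\bH\|\leq K$ give $B_{jm}=O_*(n)$. They also give $B_5\{\bz(\bth)\}-B_{50}(\bth)=O_*(\epsilon n)$. Indeed, changing $\bu_0$ to $\bu$ costs $O_*(\epsilon n)$, and changing $\bv_0$ to $\bv$ costs at most $C(|\bu|_6^3+|\bu|_6|\bv+\bv_0|_3)|\bv_1|$. Collecting powers of $\epsilon$, we obtain
\begin{equation}\label{Psiexp}
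\Psi(\bth)=\sigma\theta_1-\tfrac12\bth\T\bm Q\bth-\pi(\bth)+O_*(\epsilon^4),\qquad \pi=\epsilon F_1+\epsilon^2F_2+\epsilon^3F_3,
\end{equation}
where $n\bm Q=\bZ_0\T\bV\bZ_0$ and $nF_l=\sum_{j+m=l+2}B_{jm}$. The functions $F_1$ and $F_3$ are odd in $\bZ_0$, and $F_l=O_*(1)$ for each $l$. Explicitly,
\begin{align*}
nF_1&=\theta_1\bw\T\bD\bu_0+\tfrac16\sum_it_iu_{0i}^3,\\
nF_2&=\tfrac12\theta_1^2\bm h\T\bV\bm h+\tfrac12\theta_1\sum_it_iw_iu_{0i}^2+B_4(\bZ_0\bth).
\end{align*}
Their gradients with respect to $\bu_0$ are $\theta_1\bm d\bw+\bt\bu_0^2/2$ and $\theta_1\bt\bw\bu_0+\bm f\bu_0^3/6+\bt\bu_0\bv_0$. Both have norm $O_*(n^{1/2})$. The two standard facts therefore yield
\begin{equation}\label{conc}
F_1=O_*(n^{-1/2}),\qquad F_2-EF_2=O_*(n^{-1/2}).
\end{equation}

Write $\bm Q=n^{-1}(\tr\bV)(\bI+\bDe)$. The compression of $\bV$ to the orthogonal complement of $\br$ has trace $(1-\gamma)\tr\bV$, and its square has trace $\tr(\bV^2)+O(1)$. The formulas for cumulants of Gaussian quadratic forms give $\bDe=O_*(n^{-1/2})$ and, for $j\neq1$,
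\begin{equation}\label{Delta}
E\bDe=-\gamma\bI,\qquad E\Delta_{11}^2=2\lambda+O(n^{-2}),\qquad E\Delta_{1j}^2=\lambda+O(n^{-2}).
\end{equation}
They also show that any product of three entries of $\bDe$ has mean $O(n^{-2})$.

\medskip
\noindent\textbf{Step 3: expansion of $S$.}
Let $\bar\theta=n\sigma/\tr\bV$, which lies in $[1/C,C]$. The quadratic part of \eqref{Psiexp} is maximised at
\[
\bth_0=\bar\theta(\bI+\bDe)^{-1}\bm\iota=\bar\theta\bm\iota-\bar\theta(\bDe-E\bDe)\bm\iota+O_*(n^{-1}),
\]
which is even in $\bZ_0$. Its maximum value is $\alpha/(2U)$, where $U=1/\{(\bI+\bDe)^{-1}\}_{11}$.

Put $T=1+\tau^2$. On the unit ball about $\bth_0$, the function $\pi$ has Lipschitz constant $O_*(T/n)$, by \eqref{conc}. The eigenvalues of $\bm Q$ are at least $1/C$, so $\Psi$ is smaller on the boundary of this ball than at $\bth_0$. By concavity, the supremum in \eqref{Psi} is attained in the ball. It equals $\alpha/(2U)-\pi(\bth_0)+O_*(T^2/n^2)$.

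We next linearise $F_2(\bth_0)$ about $\bar\theta\bm\iota$, using \eqref{conc}. This gives
\begin{equation}\label{Sexp}
S=\tau^2\bigl\{U^{-1}-\varphi(\tau)+O_*(T^2/n^2)\bigr\},\qquad \varphi(\tau)=a_1\tau+(\nu+a_2)\tau^2+a_3\tau^3,
\end{equation}
where
\begin{gather*}
a_1=\frac{2F_1(\bth_0)}{\alpha n^{1/2}},\qquad a_3=\frac{2F_3(\bth_0)}{\alpha n^{3/2}},\qquad \nu=\frac{2EF_2(\bar\theta\bm\iota)}{\alpha n},\\
a_2=\frac{2}{\alpha n}\bigl\{(F_2-EF_2)(\bar\theta\bm\iota)-\bar\theta\,\nabla EF_2(\bar\theta\bm\iota)\T(\bDe-E\bDe)\bm\iota\bigr\}.
\end{gather*}
The variables $a_1=O_*(n^{-1})$ and $a_3=O_*(n^{-3/2})$ are odd in $\bZ_0$. The variable $a_2=O_*(n^{-3/2})$ is a polynomial in $\bZ_0$ with mean zero. The fourth moments of a Gaussian vector give
\[
nEF_2(\bar\theta\bm\iota)=\tfrac12\bar\theta^2\bm h\T\bV\bm h+\tfrac12\bar\theta^3\sum_it_iw_is_i+\tfrac1{24}\bar\theta^4m_4 .
\]
Substituting $\bar\theta=(nR)^{1/2}/\tr\bV$, we find
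\begin{equation}\label{nu}
\nu=\gamma+\frac{m_3}{(\tr\bV)^2}+\frac{Rm_4}{12(\tr\bV)^3}=\frac\lambda2-b.
\end{equation}

\medskip
\noindent\textbf{Step 4: inversion.}
Fix $0<x\leq L\log n$. By \eqref{Sexp}, $S=\tau^2\{1+o(1)\}$. Hence $S>x$ if $\tau^2>2x$, and $S<x$ if $\tau^2<x/2$. In the remaining range, put $\tau_0=(xU)^{1/2}$ and $\upsilon=\tau^2/\tau_0^2-1$. Then $S>x$ if and only if
\[
\upsilon>U\varphi(\tau)+O_*\{(1+x)^2/n^2\}.
\]
Here $\varphi(\tau_0)=O_*\{(1+x)/n\}$ and $\varphi(\tau)-\varphi(\tau_0)=O_*\{|\upsilon|(1+x)/n\}$. So the sign of $\upsilon-U\varphi(\tau_0)$ decides whether $S>x$, unless this difference is $O_*\{(1+x)^2/n^2\}$.

Since $U-1=O_*(n^{-1/2})$, we have $U+U^2\varphi(\tau_0)=1+\zeta+O_*(x/n^2)$, where
\[
\zeta=(U-1)(1+3\nu x)+(\nu+a_2)x+\omega,\qquad \omega=U^{5/2}x^{1/2}a_1+U^{7/2}x^{3/2}a_3 .
\]
The variable $\omega=O_*\{(1+x)/n\}$ is odd in $\bZ_0$. We conclude that there are functions $\zeta_\pm=\zeta+O_*\{(1+x)^2/n^2\}$ of $\bZ_0$ such that, on $\mathcal{G}\cap\{\tau^2\leq L'\log n\}$,
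\begin{equation}\label{sandwich}
\{\tau^2>x(1+\zeta_+)\}\subset\{S>x\}\subset\{\tau^2>x(1+\zeta_-)\}.
\end{equation}

Let $E_{\mathcal{G}}$ denote the integral over $\mathcal{G}$. Odd functions integrate to zero, because $\mathcal{G}$ is symmetric. For the polynomials in $\bZ_0$ that occur here, $E_{\mathcal{G}}$ and $E$ differ by $O(A^kn^{-2})$, by the Cauchy--Schwarz inequality. The Schur complement formula gives
\[
U-1=\Delta_{11}-\sum_{j>1}\Delta_{1j}^2+\sum_{j,l>1}\Delta_{1j}\Delta_{jl}\Delta_{l1}+O_*(n^{-2}).
\]
By \eqref{Delta} and the sentence after it, the integrals of the first three powers of $U-1$ are $-\gamma-(q-1)\lambda$, $2\lambda$ and $0$, each up to $O(A^kn^{-2})$.

Now $\zeta=U-1+O_*\{(1+x)/n\}$. In $\zeta^2$, the cross term $(U-1)\omega$ is odd, and the cross term $(U-1)\nu x$ has integral $O(A^kxn^{-2})$. The other cross terms are $O_*\{(1+x)^2/n^2\}$. Writing $\varrho=A^kn^{-2}$, we obtain
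\begin{gather*}
E_{\mathcal{G}}\zeta_\pm=-\gamma-(q-1)\lambda+\nu x+O\{(1+x)^2\varrho\},\qquad E_{\mathcal{G}}\zeta_\pm^2=2\lambda+O\{(1+x)^2\varrho\},\\
E_{\mathcal{G}}\zeta_\pm^3=O\{(1+x)\varrho\},\qquad E_{\mathcal{G}}\zeta_\pm^4=O(\varrho).
\end{gather*}

The explicit form of $g_q$ shows that
\begin{equation}\label{deriv}
x^j\bigl|\Gb^{(j)}(x')\bigr|\leq C(1+x)^j\Gb(x)\qquad\text{if } 1\leq j\leq4,\ |x'-x|\leq\min(1,x/2).
\end{equation}
Since $\tau$ is independent of $\bZ_0$, the outer events in \eqref{sandwich} have probabilities $E_{\mathcal{G}}\Gb\{x(1+\zeta_\pm)\}$, up to the exceptional events. Apply Taylor's formula with a fourth-order remainder, and use $xg_q'(x)=(q/2-1-x/2)g_q(x)$. Both probabilities equal
\[
\Gb(x)+xg_q(x)\Bigl\{\gamma+(q-1)\lambda-\nu x-\lambda\Bigl(\frac q2-1-\frac x2\Bigr)\Bigr\}+O\{(1+x)^4\varrho\}\Gb(x).
\]
By \eqref{coef} and \eqref{nu}, the expression in large braces is $c+bx$. This proves \eqref{expansion}. \qed

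\section*{Appendix 2}
\subsection*{Proof of Theorem \ref{thm2}}

Constants now depend on $K$, $\kappa$, $q$ and $L$, and we take $n$ large. The logistic loss satisfies (A1), and $|r_i|\leq1$. By (B1) and the usual net argument \citep[Chapter 4]{Vershynin2018}, $\|\bX\|\leq C_0n^{1/2}$ except on an event of exponentially small probability. Let $\mathcal{A}$ be the event on which this bound and the inequality in (B2) both hold.

\medskip
\noindent\textbf{Step 1: condition (A2) holds on $\mathcal{A}$.}
We have $\rho_i(\eta)\geq(y_i\eta)_-$, and the total loss at $\bbe=\bm0$ is $n\log2$. Hence $\widetilde\bbe$ exists and $|\widetilde\bbe|\leq K\log2$.

Fix a small $\delta<(1-\kappa)/2$. If a set $I$ omits at most $\delta n$ indices and $|\bth|=1$, then
\[
\sum_{i\in I}|\bx_i\T\bth|\geq n/K-(\delta n)^{1/2}\|\bX\|\geq n/(2K).
\]
Consequently $\sum_{i\in I}(\bx_i\T\bth)^2\geq n/(4K^2)$. For $\bbe$ in a fixed ball, all but $\delta n$ of the $|\bx_i\T\bbe|$ are at most $C$. For those indices, $|\rho_i'|$ and $\rho_i''$ are at least $1/C$. So the Hessian of the total loss is at least $n\bI/C$ on any fixed ball, and $\|\bH\|\leq C$ and $n/C\leq R\leq n$.

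Finally, $\bm\Pi=\bD^{1/2}\bH\bD^{1/2}$ is an orthogonal projection of rank $p$. Therefore
\[
\tr\bV=\sum_id_i(1-\Pi_{ii})\geq(n-p-\delta n)/C\geq n/C.
\]

\medskip
\noindent\textbf{Step 2: all moments of $A$ on $\mathcal{A}$ are bounded.}
We use a leave-one-out argument, a technique applied in this regime by \cite{ElKaroui2013} and \cite{SCC2019}. Write $Y=O_{\mathcal{A}}(y)$ if $E(|Y/y|^m;\mathcal{A})$ is bounded in $n$ for each $m$.

Let $J=\{2,\ldots,n\}$. A subscript $J$ denotes restriction to these indices, and a superscript $\circ$ denotes a quantity computed from the observations in $J$ alone. Let $\mathcal{A}^\circ$ be the analogue of $\mathcal{A}$ for those observations, with $2K$ in place of $K$. It contains $\mathcal{A}$, because $|\bx_1|\leq C_0n^{1/2}$ on $\mathcal{A}$. It is independent of $\bx_1$, and Step 1 applies on it. Thus, on $\mathcal{A}$, the matrices
\[
\bM=\bX\T\bD\bX,\qquad \bM_J=\bX_J\T\bD_J\bX_J,\qquad \bM^\circ=\bX_J\T\bD^\circ\bX_J
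\]
are all at least $n\bI/C$.

Put $\bm\mu=\bX_J(\bM^\circ)^{-1}\bx_1$, so that $|\bm\mu|\leq C$ on $\mathcal{A}$. Given the observations in $J$, each $\mu_j$ is a linear form in $\bx_1$, whose coefficient vector has norm at most $Cn^{-1/2}$ on $\mathcal{A}^\circ$. By (B1), $|\bm\mu|_4=O_{\mathcal{A}}(n^{-1/4})$.

With $r_1$ held fixed, $\widetilde\bbe$ is a stationary point of $\sum_{j\in J}\rho_j(\bx_j\T\bbe)-r_1\bx_1\T\bbe$. At the point $\widetilde\bbe^\circ+r_1(\bM^\circ)^{-1}\bx_1$, the gradient of this function has norm at most $Cn^{1/2}|\bm\mu|_4^2$, by Taylor's formula. Strong convexity on a fixed ball then gives
\[
|\widetilde{\bm\eta}_J-\widetilde{\bm\eta}^\circ-r_1\bm\mu|\leq C|\bm\mu|_4^2 .
\]
Since the derivatives of the loss are Lipschitz, on $\mathcal{A}$ we have
\begin{equation}\label{loo}
|\br_J-\br^\circ|+|\bm d_J-\bm d^\circ|+|\bt_J-\bt^\circ|\leq C,\qquad |\bm d_J-\bm d^\circ|_4=O_{\mathcal{A}}(n^{-1/4}).
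\end{equation}

By the Sherman--Morrison formula, the vector $\bH_{J1}=\bX_J\bM^{-1}\bx_1$ is a multiple, by a factor in $(0,1]$, of
\[
\bX_J\bM_J^{-1}\bx_1=\bm\mu-\bX_J\bM_J^{-1}\bX_J\T(\bD_J-\bD^\circ)\bm\mu .
\]
The last term has Euclidean norm at most $C|\bm d_J-\bm d^\circ|_4|\bm\mu|_4$. Hence $|\bH_{J1}|_4=O_{\mathcal{A}}(n^{-1/4})$.

Let $\bm a$ be either $\bm d\br$ or the entrywise product of $\bt$ and the diagonal of $\bP\bP\T$. The entries of $\bm a$ and $\bm a^\circ$ are bounded on $\mathcal{A}$, and we claim that $|\bm a_J-\bm a^\circ|\leq C$. In the first case this follows from \eqref{loo}. For the second case, \eqref{loo} gives $\|\bM-\bM^\circ\|_F\leq Cn$ in the Frobenius norm. It follows in turn that
\[
\|\bM^{-1}-(\bM^\circ)^{-1}\|_F\leq C/n,\qquad \|\bP_{JJ}-\bP^\circ\|_F\leq C,\qquad \|(\bP\bP\T)_{JJ}-\bP^\circ\bP^{\circ\top}\|_F\leq C,
\]
which together with \eqref{loo} proves the claim.

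Set $\bth^\circ=(\bM^\circ)^{-1}\bX_J\T\bm a^\circ$. It does not depend on $\bx_1$, and $|\bth^\circ|\leq C$ on $\mathcal{A}^\circ$. Hence $\bx_1\T\bth^\circ=O_{\mathcal{A}}(1)$. Expanding $\bM^{-1}(\bX\T\bm a-\bM\bth^\circ)$ gives the identity
\[
(\bH\bm a)_1=\bx_1\T\bth^\circ+H_{11}(a_1-d_1\bx_1\T\bth^\circ)+\bH_{J1}\T(\bm a_J-\bm a^\circ)-\bH_{J1}\T(\bD_J-\bD^\circ)\bX_J\bth^\circ .
\]
The first three terms are $O_{\mathcal{A}}(1)$. The last is at most $|\bH_{J1}|_4|\bm d_J-\bm d^\circ|_4|\bX_J\bth^\circ|=O_{\mathcal{A}}(1)$ in absolute value. By exchangeability, the same moment bounds hold for every entry of $\bH\bm a$.

Now $\bP\br=\br-\bH(\bm d\br)$. Also, $\bm s$ differs from the diagonal of $\bP\bP\T$ by the vector $(\bP\br)^2/R$, whose norm is at most $C$. Minkowski's inequality therefore gives $A=O_{\mathcal{A}}(1)$.

\medskip
\noindent\textbf{Step 3: conclusion.}
Let $\mathcal{B}=\mathcal{A}\cap\{A\leq n^{1/k}\}$. By Step 2, $\Pr(\mathcal{B}^c)$ is smaller than any fixed power of $1/n$, and $E(A^k;\mathcal{B})\leq C$. Integrating Corollary \ref{cor1} over $\mathcal{B}$ proves both claims about $S^*$.

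Put $\bar c=E(c;\mathcal{B})$ and $\bar b=E(b;\mathcal{B})$, both of which are $O(n^{-1})$. Integrating \eqref{expansion}, and treating $x>5\log n$ by monotonicity, we get
\[
\Pr(S>x)-\Gb(x)=xg_q(x)(\bar c+\bar bx)+O(n^{-2})
\]
uniformly in $x>0$. Since $\gamma\geq0$ and $\lambda\geq1/n$, we have $\bar c\geq q/(4n)$. Finally, $|\bar c+\bar bx|\geq\bar c/3$ for $x=1$ or for $x=2$. The error is thus of exact order $n^{-1}$. \qed

\subsection*{Proof of Proposition \ref{prop}}

The function $\Lambda(\bth)=n^{-1}\sum_i(y_i\bx_i\T\bth)_-$ has Lipschitz constant $n^{-1/2}\|\bX\|$. Under (B1), this is at most $C_0$ outside an event of exponentially small probability.

In case (ii), Hoeffding's inequality for sub-Gaussian variables gives $\Pr\{\Lambda(\bth)<1/(2K_0)\}\leq2\e^{-n/C}$ for each unit vector $\bth$. A union bound over a $(4K_0C_0)^{-1}$-net of the sphere, which can be chosen with at most $C^p$ points, proves (B2) for small $\kappa$.

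In case (i), a linear transformation gives $\bx_i=(\bm\chi_i\T,\bm\xi_i\T)\T$. Here $(y_i,\bm\chi_i)$ is distributed as $(y,\bm\chi)$, and $\bm\xi_i$ is an independent standard normal vector. Condition (B1) is then clear.

Partition $\bth=(\bth_1\T,\bth_2\T)\T$ accordingly, and let $\sigma=|\bth_2|$. For a unit vector $\bth$, the pair $(\bth_1,\sigma)$ ranges over a compact half-sphere $\mathcal{S}$ of fixed dimension. Put $\omega=\sigma\zeta-y\bm\chi\T\bth_1$. We have $E\omega_+^2>\kappa\sigma^2$ throughout $\mathcal{S}$. For $\sigma>0$ this follows from $\kappa<h_{\rm MLE}$. For $\sigma=0$ it holds because both values of $y$ have positive probability given $\bm\chi$. By compactness and Dini's theorem, there are $M,\delta>0$ such that
\[
\{E\min(\omega_+,M)^2\}^{1/2}\geq\sigma\kappa^{1/2}+4\delta\qquad\text{on }\mathcal{S}.
\]

We use the inequality of \cite{Gordon1988} in the form given by \citet[Theorem 3]{TOH2015}. Let the matrix $\bm Y$ and the vectors $\bm\zeta$ and $\bm\zeta'$ have independent standard normal entries. For compact sets $\Theta$ and $\mathcal{U}$, a continuous function $\phi$ and any real $l$, it states that
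\[
\Pr\Bigl\{\min_{\bth\in\Theta}\max_{\bu\in\mathcal{U}}(\bu\T\bm Y\bth+\phi)<l\Bigr\}\leq2\Pr\Bigl\{\min_{\bth\in\Theta}\max_{\bu\in\mathcal{U}}(|\bth|\bu\T\bm\zeta+|\bu|\bth\T\bm\zeta'+\phi)\leq l\Bigr\},
\]
where $\phi=\phi(\bth,\bu)$.

Fix $(\bth_1,\sigma)\in\mathcal{S}$, and let $\mathcal{U}=\{\bu:|\bu|\leq1,\ 0\leq u_i\leq M/(\delta n^{1/2})\}$. Apply the inequality conditionally on the $(y_i,\bm\chi_i)$, to the matrix with rows $-y_i\bm\xi_i\T$ and the sphere $|\bth_2|=\sigma$. With $\omega_i=\sigma\zeta_i-y_i\bm\chi_i\T\bth_1$, we obtain
\[
\Pr\Bigl\{\min_{|\bth_2|=\sigma}\Lambda(\bth)<\delta^2/M\Bigr\}\leq2\Pr\Bigl\{\max_{\bu\in\mathcal{U}}\bu\T\bm\omega-\sigma|\bm\zeta'|\leq\delta n^{1/2}\Bigr\}.
\]
Let $\bar{\bm\omega}$ have entries $\min\{(\omega_i)_+,M\}$. By Hoeffding's inequality and Gaussian concentration, outside an event of exponentially small probability,
\[
|\bar{\bm\omega}|\geq(\sigma\kappa^{1/2}+3\delta)n^{1/2},\qquad |\bm\zeta'|\leq(\kappa^{1/2}+\delta)n^{1/2}.
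\]
Then $\bu=\bar{\bm\omega}/|\bar{\bm\omega}|$ belongs to $\mathcal{U}$, and $\bu\T\bm\omega-\sigma|\bm\zeta'|\geq2\delta n^{1/2}$. The probability on the right is therefore exponentially small. A union bound over a fixed, sufficiently fine net of $\mathcal{S}$, together with the Lipschitz bound for $\Lambda$, proves (B2). \qed

}

\end{document}
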